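# Rotation groups, checkerboard sums, and inaudible dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat trace of the horizontal Laplacian on the frame bundle of an even-dimensional sphere is shown to be a product of theta series. It follows that the spectrum of a closed sub-Riemannian manifold determines neither its dimension nor whether it is Riemannian.

&nbsp;

Let $F_s$ be the group $SO(2s+1)$, and let $X_{ij}$ be its left-invariant vector field corresponding to the matrix $E_{ij}-E_{ji}$. Permit motion only in the directions spanned by $X_{1,2s+1},\dots,X_{2s,2s+1}$, and declare these $2s$ fields orthonormal. If we regard $F_s$ as the bundle of oriented orthonormal frames of $S^{2s}$, the permitted motions are the parallel transports. Brackets of the permitted fields supply all the other directions. So $F_s$ is a sub-Riemannian manifold, of dimension $s(2s+1)$ and Hausdorff dimension $4s^2$, whose *sub-Laplacian* is
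$$\Delta=-X_{1,2s+1}^2-\cdots-X_{2s,2s+1}^2 .$$

Weyl's law shows that the spectrum of a Riemannian manifold determines its dimension. The corresponding law for sub-Laplacians, due to Métivier [8], gives the Hausdorff dimension instead. Does the spectrum also determine the ordinary dimension? Bauer, Furutani, Iwasaki, and Laaroussi [3] took up this question, and found two nilmanifolds of different dimensions whose heat traces have the same asymptotic expansion at time zero. That is much weaker than equality of spectra, and as far as I know the question has remained open. We shall answer it in the negative: the five-dimensional manifold $F_1\times S^2$ has exactly the spectrum of a six-dimensional *Riemannian* manifold. In fact a single spectrum can be shared by manifolds of nearly every dimension that is possible in step at most two.

The method comes from Knuth [7], who proved that the even and odd halves of a checkerboard graph have the same nonzero eigenvalues. Their matrices are made of Kronecker products, so the traces of their powers split into factors, and the factors agree although the graphs do not. Here too we will split traces into factors and reassemble them in a different way. The division of a board into even and odd squares will reappear in the reassembly.

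In general, a *sub-Riemannian manifold* will mean a closed connected manifold $M$ together with a Euclidean subbundle of $TM$ whose iterated brackets span $TM$. We assume that it is equiregular, meaning that the brackets of length at most $i$ span a subbundle of constant rank $n_i$. The *step* is the least $i$ with $n_i=\dim M$, so step one is the Riemannian case. The Hausdorff dimension is
$$Q=\sum_i i\,(n_i-n_{i-1}),\qquad n_0=0 .$$
The sub-Laplacian $\Delta$ is the operator of the quadratic form $\int|\nabla f|^2$, where $\nabla$ is the gradient along the subbundle and the measure is Popp's canonical one [1; 10]. Its spectrum is discrete [5], and the number of eigenvalues below $\lambda$ is asymptotic to a positive multiple of $\lambda^{Q/2}$ [8]. Each of our examples is homogeneous under a compact group of isometries. Popp's measure is then the invariant measure, apart from a constant factor that does not affect $\Delta$.

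For $0<x<1$ let $Z(M;x)=\operatorname{tr}x^{\Delta}$. Two manifolds have the same spectrum, including multiplicities, if and only if these traces agree. On a product of manifolds $x^\Delta$ is a Kronecker product, so
$$Z(M\times N;x)=Z(M;x)\,Z(N;x).\tag{1}$$
We write $M(c)$ for $M$ with its metric divided by $c$, so that $Z(M(c);x)=Z(M;x^c)$. The two basic factors will be
$$A(x)=\sum_{k=-\infty}^{\infty}x^{k^2},\qquad B(x)=\sum_{k=0}^{\infty}x^{k(k+1)} .$$
The first is the trace of the circle $C$ of length $2\pi$.

**Theorem 1.** *For all $s\ge1$,*
$$Z(F_s;x)=A(x)^{s(2s+1)}\,B(x)^{s(2s-1)} .\tag{2}$$

**Proof.** We express the trace as a determinant, find a generating function for its entries, and factor the matrix. The sign $\doteq$ will denote equality up to a nonzero factor independent of $x$. Let $h=s(2s-1)$.

The operator $\Delta$ is the Casimir operator $-\sum_{i<j}X_{ij}^2$ of $SO(2s+1)$ minus that of $SO(2s)$. We need the following classical facts [4], stated in terms of highest weights shifted by half the sum of the positive roots.

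The irreducible representations $V_l$ of $SO(2s+1)$ correspond to sequences $l_1>\cdots>l_s>0$ in $\mathbf Z+\frac12$. The Casimir eigenvalue is $\sum_i\bigl(l_i^2-(s-i+\frac12)^2\bigr)$, and $\dim V_l$ is a fixed multiple of $\det(l_j^{2i-1})$. The irreducible representations $W_m$ of $SO(2s)$ correspond to integers $m_1>\cdots>m_{s-1}>|m_s|$. The Casimir eigenvalue is $\sum_i\bigl(m_i^2-(s-i)^2\bigr)$, and $\dim W_m$ is a fixed multiple of $\det(m_i^{2j-2})$. Finally, $W_m$ occurs once in $V_l$ if
$$l_1>m_1>l_2>m_2>\cdots>l_s>|m_s| ,\tag{3}$$
and otherwise it does not occur. The Peter–Weyl theorem therefore gives
$$x^{h/4}Z(F_s;x)=\sum \dim V_l\,\dim W_m\;x^{\sum_i(l_i^2-m_i^2)},$$
summed over the solutions of (3).

Put $\epsilon(0)=1$, and $\epsilon(m)=2$ for $m>0$. We may restrict the sum to $m_s\ge0$ if we insert the weight $\epsilon(m_s)=2^{1-s}\prod_i\epsilon(m_i)$. Let $[l>m]$ be $1$ if $l>m$ and $0$ otherwise. For decreasing sequences, each row of the matrix $([l_i>m_j])$ consists of zeros followed by ones. Its determinant is nonzero only when the rows contain respectively $s,s-1,\dots,1$ ones. That is condition (3), and the determinant is then $1$. Hence
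$$x^{h/4}Z(F_s;x)\doteq\sum_{l,m}\det\bigl(l_j^{2i-1}x^{l_j^2}\bigr)\,\det\bigl([l_i>m_j]\bigr)\,\det\bigl(\epsilon(m_i)\,m_i^{2j-2}x^{-m_i^2}\bigr),$$
where the decreasing sequences $l$ and $m$ now vary independently. Two applications of the Cauchy–Binet formula yield
$$x^{h/4}Z(F_s;x)\doteq\det_{1\le i,j\le s}\Bigl(\,\sum_{l>|m|}l^{2i-1}m^{2j-2}x^{l^2-m^2}\Bigr).\tag{4}$$
Here and in the rest of the proof, $l\in\mathbf Z+\frac12$ and $m\in\mathbf Z$. To justify (4), apply Cauchy–Binet with all indices below a fixed bound and let the bound increase. The entries converge because $l^2-m^2\ge l/2$ when $l>|m|$.

The same inequality shows that
$$K(u,v)=2\sum_{l>|m|}x^{l^2-m^2}\sin 2lu\,\cos 2mv$$
is holomorphic in a complex neighborhood of $\mathbf R^2$. Apart from nonzero constant factors in each row and column, the entries in (4) are the coefficients of $u^{2i-1}v^{2j-2}$ in $K$.

To evaluate $K$, write $x=e^{\pi i\tau}$ with $\tau$ purely imaginary, and let $\theta_1,\dots,\theta_4$ be Jacobi's theta functions with nome $x$. An omitted argument is zero, so that $\theta_2=2x^{1/4}B(x)$ and $\theta_3=A(x)$. The function $\theta_1(v)$ is odd and the others are even. The functions $\theta_3(v)$ and $\theta_4(v)$ have period $\pi$, and $\theta_4(v)$ vanishes, simply, just at the points congruent to $\pi\tau/2$ modulo $\pi$ and $\pi\tau$. We also use these standard identities [14, chapter 21]:
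$$\theta_3(v+\pi\tau)=x^{-1}e^{-2iv}\theta_3(v),\qquad \theta_4(v+\pi\tau)=-x^{-1}e^{-2iv}\theta_4(v);\tag{5}$$
$$\theta_3(v+\tfrac12\pi\tau)=x^{-1/4}e^{-iv}\theta_2(v),\qquad \theta_4(v+\tfrac12\pi\tau)=ix^{-1/4}e^{-iv}\theta_1(v);\tag{6}$$
$$\theta_1'=\theta_2\theta_3\theta_4,\qquad \theta_1'\,\theta_1(2u)=2\,\theta_1(u)\theta_2(u)\theta_3(u)\theta_4(u);\tag{7}$$
$$\theta_4^2\;\theta_4(v+u)\,\theta_4(v-u)=\theta_4(u)^2\theta_4(v)^2-\theta_1(u)^2\theta_1(v)^2 .\tag{8}$$
I claim that
$$K(u,v)=\frac{\theta_1(u)\,\theta_3(u)\,\theta_4(u)\,\theta_3(v)}{\theta_4(v+u)\,\theta_4(v-u)} .\tag{9}$$

Fix $u$ with $0<u<\pi/2$. Call the right side $R(v)$, and let $\sum_m c_me^{2imv}$ be its Fourier series on the real line. By (5) we have $R(v+\pi\tau)=xe^{2iv}R(v)$. By (6),
$$R(w+\tfrac12\pi\tau)=-x^{1/4}e^{iw}\,\frac{\theta_1(u)\,\theta_3(u)\,\theta_4(u)\,\theta_2(w)}{\theta_1(w+u)\,\theta_1(w-u)} .$$
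Thus $R$ has two poles in the rectangle with corners $\pm\pi/2$ and $\pm\pi/2+\pi\tau$. They lie at $v=\pm u+\pi\tau/2$, and (7) shows that the residues are $\mp\frac12x^{1/4}e^{\pm iu}$. Integrate $R(v)e^{-2imv}/\pi$ around the rectangle. The vertical sides cancel, leaving
$$c_m-x^{1-2m}c_{m-1}=-2x^{1/4-m}\sin(2m-1)u ,$$
or equivalently
$$x^{(m-1)^2}c_{m-1}-x^{m^2}c_m=2x^{(m-1/2)^2}\sin(2m-1)u .$$
The $c_m$ are bounded, so these equations telescope to
$$x^{m^2}c_m=2\sum_{l>m}x^{l^2}\sin2lu=2\sum_{l>|m|}x^{l^2}\sin 2lu .$$
This proves (9) for real $v$ and $0<u<\pi/2$. By analytic continuation it holds near $u=v=0$.

Now (8) turns (9) into a geometric series,
$$K(u,v)=\sum_{k\ge0}f(u)p(u)^k\cdot g(v)p(v)^k,$$
where
$$f(u)=\theta_4^2\,\frac{\theta_1(u)\theta_3(u)}{\theta_4(u)},\qquad g(v)=\frac{\theta_3(v)}{\theta_4(v)^2},\qquad p(u)=\frac{\theta_1(u)^2}{\theta_4(u)^2}.$$
By (7), the odd function $f(u)p(u)^k$ begins with $\theta_2\theta_3^2\theta_4^2(\theta_2\theta_3)^{2k}u^{2k+1}$, and the even function $g(v)p(v)^k$ begins with $\theta_3\theta_4^{-2}(\theta_2\theta_3)^{2k}v^{2k}$. So the $s\times s$ matrix of coefficients of $u^{2i-1}v^{2j-2}$ is a lower triangular matrix times an upper triangular one. Its determinant is
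$$\prod_{k=0}^{s-1}\theta_2\theta_3^3\,(\theta_2\theta_3)^{4k}=\theta_2^{s(2s-1)}\,\theta_3^{s(2s+1)} .$$
Together with (4), this proves (2) up to a constant factor. The kernel of $\Delta$ consists of the constants, so both sides of (2) tend to $1$ as $x\to0$, and the factor is $1$. ∎

Formula (2) has one factor $A$ for each dimension of $F_s$, and one factor $B$ for each unit by which the Hausdorff dimension is larger. Circles can supply the $A$'s. The $B$'s can be supplied by Riemannian manifolds too, each $B$ costing one real dimension, provided that a few two-spheres are present.

**Theorem 2.** *Let $P_r=S^2(1)\times S^2(2)\times\cdots\times S^2(2^{r-1})$, where $S^2$ is the unit sphere. For each integer $t$ with $0\le t<2^r$ there is a homogeneous Riemannian manifold $P_{r,t}$ of dimension $2r+t$ such that*
$$Z(P_{r,t};x)=B(x)^t\,Z(P_r;x).\tag{10}$$

**Proof.** Lift the fields $X_{13},X_{23},X_{12}$ from $SO(3)$ to fields $Y_1,Y_2,Y_3$ on $SU(2)=S^3$. Let $H$ be the Berger sphere in which $\sqrt2\,Y_1$, $\sqrt2\,Y_2$, $2Y_3$ are orthonormal. In the irreducible representation of dimension $2j+1$, the operator $-Y_1^2-Y_2^2-Y_3^2$ is the scalar $j(j+1)$, and $-Y_3^2$ has the eigenvalues $m^2$ for $m=-j,-j+1,\dots,j$.

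Put $a=j+m$ and $b=j-m$. These run independently through the nonnegative integers, and the pair $(a,b)$ gives $H$ the eigenvalue
$$2j(j+1)+2m^2=a(a+1)+b(b+1)$$
with multiplicity $a+b+1$. By symmetry in $a$ and $b$,
$$Z(H;x)=\sum_{a,b\ge0}(2a+1)\,x^{a(a+1)+b(b+1)}=Z(S^2;x)\,B(x).\tag{11}$$

So one sphere can absorb one $B$. To make it absorb more, we write $B^2$ as a sum over an infinite checkerboard:
$$4x^{1/2}B(x)^2=\sum_{(a,b)\in\mathbf Z^2}x^{(a+1/2)^2+(b+1/2)^2}=\sum_{(a,b)\in\mathbf Z^2}x^{((a-b)^2+(a+b+1)^2)/2}.$$
On the squares with $a+b$ even, $a-b$ and $a+b+1$ run independently through the even and the odd integers. On the other squares they run through the odd and the even integers. Each half of the board therefore contributes the same product, $A(x^2)\cdot2x^{1/2}B(x^2)$, and we get the classical identity
$$B(x)^2=A(x^2)\,B(x^2).\tag{12}$$
By induction on $e$,
$$B(x)^{2^e}=B(x^{2^e})\prod_{i=1}^{e}A(x^{2^i})^{2^{e-i}} .$$
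The last product is the trace of a flat torus $T_e$ of dimension $2^e-1$. Hence (1) and (11) give
$$Z\bigl(H(2^e)\times T_e;x\bigr)=B(x)^{2^e}\,Z\bigl(S^2(2^e);x\bigr).$$
Replacing the factor $S^2(2^e)$ of $P_r$ by $H(2^e)\times T_e$ thus multiplies the trace by $B^{2^e}$ and raises the dimension by $2^e$. We obtain $P_{r,t}$ by doing this for each power $2^e$ in the binary expansion of $t$. ∎

The smallest cases of the two theorems already settle the question of dimension.

**Corollary 1.** *The five-dimensional sub-Riemannian manifold $F_1\times S^2$ has the same spectrum as the six-dimensional Riemannian manifold $H\times C^3$. Consequently, for every $Q\ge6$ there are isospectral sub-Riemannian manifolds of dimensions $Q-1$ and $Q$.*

**Proof.** By (2) and (11), both traces equal $A(x)^3B(x)Z(S^2;x)$. Multiply both manifolds by $C^{Q-6}$. ∎

The first few eigenvalues can be checked by hand. The operator on $F_1$ has the eigenvalue $j(j+1)-m^2$ with multiplicity $2j+1$, for all integers $|m|\le j$. So the trace of $F_1\times S^2$ is
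$$(1+6x+13x^2+14x^3+18x^4+32x^5+\cdots)(1+3x^2+5x^6+\cdots),$$
while that of $H\times C^3$ is
$$(1+4x^2+3x^4+6x^6+\cdots)(1+6x+12x^2+8x^3+6x^4+24x^5+\cdots).$$
Both products begin $1+6x+16x^2+32x^3+57x^4+74x^5$.

How far apart can the dimensions be? Suppose that a manifold of step at most two has dimension $n$ and that its subbundle has rank $k$. Then $Q=2n-k$ and $n\le k(k+1)/2$, so $Q\le k^2$ and
$$\tfrac12\bigl(Q+\sqrt Q\,\bigr)\le n\le Q .\tag{13}$$
Since the spectrum determines $Q$, it confines $n$ to this interval. Sometimes it does almost nothing more.

**Corollary 2.** *There is an absolute constant $c$ with the following property. For every positive integer $Q$, one spectrum is shared by homogeneous sub-Riemannian manifolds of step at most two having every dimension $n$ in the range*
$$\tfrac12\bigl(Q+\sqrt Q\,\bigr)+c\,Q^{1/4}\le n\le Q .\tag{14}$$

**Proof.** First we write each integer $d$ with $0\le d\le Q/2$ as a sum $\sum_i s_i(2s_i-1)$ for which $k(d)=\sum_i2s_i$ is small. Choose $s_1$ as large as possible. Then $2s_1\le\sqrt{2d}+1\le\sqrt Q+1$, and the remainder is at most $4s_1$. Choose $s_2$ as large as possible for this remainder, so that $s_2=O(Q^{1/4})$. What is left is at most $4s_2$, and we use that many terms with $s_i=1$. Terms with $s_i=0$ are discarded. Thus
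$$k(d)\le\sqrt Q+O(Q^{1/4}),$$
uniformly in $d$.

Let $r=\lceil\log_2Q\rceil$, and fix $c>0$ so that $k(d)+2r\le\sqrt Q+2cQ^{1/4}$ for all $Q$ and all such $d$. Put
$$N=\Bigl\lfloor\tfrac12\bigl(Q-\sqrt Q\,\bigr)-cQ^{1/4}\Bigr\rfloor,\qquad a=Q-N-2r .$$
If $N<0$, the range (14) is empty. Otherwise, for $0\le d\le N$ we have $a-d-k(d)\ge0$ and $0\le N-d<2^r$, so we can form
$$M_d=\prod_iF_{s_i}\times C^{\,a-d-k(d)}\times P_{r,N-d}.$$
Since $\sum_is_i(2s_i+1)=d+k(d)$, Theorems 1 and 2 give
$$Z(M_d;x)=A(x)^a\,B(x)^N\,Z(P_r;x),$$
which is independent of $d$. The dimension of $M_d$ is $a+2r+N-d=Q-d$, and these numbers fill the range (14). ∎

In particular the ratio of the dimensions of two isospectral manifolds can come arbitrarily close to $2$. By (13), this is best possible in step at most two.

Flat factors and fundamental groups are not essential to the phenomenon.

**Corollary 3.** *There are simply connected isospectral sub-Riemannian manifolds of dimensions $11$ and $12$.*

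**Proof.** Let $G$ be $SU(2)$ with the subbundle in which $2Y_1,2Y_2$ form an orthonormal basis. In the notation used for (11), the pair $(a,b)$ gives $G$ the eigenvalue
$$4j(j+1)-4m^2=(2a+1)(2b+1)-1$$
with multiplicity $a+b+1$. By symmetry we may again replace this multiplicity by $2a+1$. Hence the coefficient of $x^{2n}$ in $Z(G;x)$ is the sum of the divisors of $2n+1$. Legendre's theorem [11] says that this is the number of ways to write $n$ as an ordered sum of four triangular numbers, so $Z(G;x)=B(x)^4$. By (11), $G\times(S^2)^4$ is isospectral to $H^4$. ∎

Two small cases escape the method. A manifold of step greater than one has $Q\ge4$, so the spectrum does determine the dimension when $Q\le3$. Corollary 1 shows that it need not when $Q\ge6$. For $Q=4$ one would like a Riemannian manifold with the trace $A^3B$ of $F_1$ itself. But $B$ is not the trace of a circle, and our way of absorbing it uses two extra dimensions. I do not know what happens when $Q=4$ or $5$. Nor do I know whether manifolds of higher step can make the ratio of dimensions exceed $2$.

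**Acknowledgements.** The plan of comparing spectra by factoring traces is Knuth's [7]. Formula (9) is a relative of Kronecker's double series. Determinant evaluations of powers of theta series are due to Kac and Wakimoto [6], Milne [9], Zagier [15], and Rosengren [12]. The series identity behind Theorem 1 belongs to that family, and I do not claim that it is new apart from its spectral meaning. The eigenvalues of $G$ and of the Berger spheres are well known; see [2] and [13].
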